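\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}

\title{Rate Distortion with Feed-Forward for Every Delay:\\ Two-Sided Bounds and a Nearly Optimal Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the rate distortion function $R(D)$ of a stationary ergodic source whose decoder observes the source with delay $s$. Naiss and Permuter showed that $R(D)$ is the limit of computable upper bounds $R_n(D)$. Reaching accuracy $\epsilon$ in this way takes time exponential in $1/\epsilon$, even for Markov sources. For every delay, we give a sharp bound on $R_n(D)-R(D)$ and express $R(D)$ as the minimum of one conditional mutual information. We then compute $R(D)$ in time polynomial in $1/\epsilon$ for Markov sources, hidden Markov sources, and sources whose conditional entropies converge exponentially. For Markov sources the exponent is $O(M)$, where $M=|\cY|^{s-1}$ and $\cY$ is the reconstruction alphabet. This is nearly optimal: under the randomized exponential time hypothesis, every algorithm has exponent at least $M^{1-o(1)}$. Computing a prescribed number of digits is \#P-hard already for $s=2$ and $|\cY|=2$.
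\end{abstract}

\section{Introduction}
Shannon \cite{Shannon} reduced lossy coding of a memoryless source to a finite convex program. For a stationary ergodic source, the rate distortion function is a limit of such programs over blocks of growing length \cite{Gal}. Wyner and Ziv \cite{WZ} bounded the distance from the limit, and block bounds for binary Markov sources were developed further in \cite{JW,Kri}.

In source coding with feed-forward, the decoder knows $X^{i-s}$ when it produces the $i$th reconstruction letter $Y_i$. The model is due to Weissman and Merhav \cite{WM}, who solved it for sources with independent innovations, and to Venkataramanan and Pradhan \cite{VP}, who characterized the optimal rate of a general source by directed information. In \cite{VP2} they also gave a sufficient condition for a proposed test channel to be optimal.

The closest work to ours is that of Naiss and Permuter \cite{NP}. For stationary ergodic sources and $s=1$, they proved that
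\[
R_n(D)=\frac1n\min I(Y^n\to X^n),
\]
with the minimum over test channels of distortion at most $D$, is achievable and converges to $R(D)$. They noted that the proof extends to larger delays, and they computed $R_n(D)$ by alternating minimization and by geometric programming. Their stopping rule certifies the distance from $R_n(D)$, but not the distance from $R(D)$. Each iteration handles $(|\cX||\cY|)^n$ numbers, and accuracy $\epsilon$ can require $n$ of order $1/\epsilon$. Simeone and Permuter \cite{SP} later obtained a single-letter formula that covers Markov sources with $s=1$. For $s\ge2$ we know of no earlier general method with cost polynomial in $1/\epsilon$.

The main contribution of this paper is such a method, together with a proof that its exponent is nearly the best possible. The algorithm keeps a vector of weights on the $s-1$ reconstruction letters that are already committed but not yet compared with the source. This vector has dimension $M=|\cY|^{s-1}$ at every block length. It follows a growth model of the kind studied by Kelly and Gale \cite{Kelly,Gale}. Enlarging a state to absorb a delay is familiar from feedback capacity \cite{HSPK}.

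Convex dynamic programming has known upper bounds that are exponential in the state dimension \cite{Lan}, and lower bounds for particular algorithms \cite{ZS}. Our lower bound applies to all algorithms. It combines the sum-check protocol \cite{LFKN} with Marx's embedding of formulas into sparse constraint graphs \cite{Marx,KMPS}. Two further steps are needed. We construct a version of sum-check whose error per round is almost the reciprocal of the number of possible claims. We also store $\Omega(M)$ real numbers in the law of $s-1$ reconstruction letters, hidden from the marginals that are tested. A similar kind of hiding appears in \cite{BG}. The \#P-hardness proof adapts the use of counting problems in stochastic programming \cite{DS,Halman}.

Section \ref{SecMain} states the problem and the results. Sections \ref{SecBounds} and \ref{SecFormula} prove the two-sided bounds and the formula for $R(D)$. The algorithm is described in Section \ref{SecAlg} and derived in Section \ref{SecDer}. Section \ref{SecHard} proves the complexity lower bounds, and Section \ref{SecEx} gives an example.

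\section{Problem Statement and Main Results}\label{SecMain}
Alphabets are finite and logarithms are natural. We write $X_i^j=(X_i,\dots,X_j)$, $X^j=X_1^j$ and $[j]=\{1,\dots,j\}$. The source $\{X_i\}_{i\in\mathbb Z}$ is stationary and ergodic, with entropy rate $\bar H$. The quantities
\[
\Delta_n=\frac1nH(X^n)-\bar H,\qquad \delta_k=H(X_0|X_{-k}^{-1})-\bar H
\]
both decrease to zero.

After scaling the distortion and subtracting a function of $x$, we may assume that $d:\cX\times\cY\to[0,1]$ and $\min_yd(x,y)=0$ for every $x$. The measures $d(x_{i-m}^i,y_i)$ of \cite{NP} are covered by taking $X_{i-m}^i$ as the source letter, since $m$ initial letters cost no rate.

\begin{definition}[Code]
A code of length $N$, rate $R$ and delay $s\ge1$ consists of an encoder $f$ on $\cX^N$ taking at most $e^{NR}$ values, and decoders $Y_i=g_i(f(X^N),X^{i-s})$, $i\in[N]$.
\end{definition}
\begin{definition}[Rate distortion function]
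For $D\ge0$, $R(D)$ is the infimum of the rates at which there are codes with $\limsup_N\frac1N\sum_i\E d(X_i,Y_i)\le D$.
\end{definition}

Following \cite{VP}, and omitting letters with index above $n$, let
\begin{align*}
I_s(Y^n\to X^n)&=\sum_{i=1}^nI(Y^{i+s-1};X_i|X^{i-1}),\\
R_n(D)&=\frac1n\min\Big\{I_s(Y^n\to X^n):\ \sum_i\E d(X_i,Y_i)\le nD\Big\}.
\end{align*}
The minimum is over test channels $r(y^n|x^n)$. Throughout, $M=|\cY|^{s-1}$.

\begin{theorem}[Two-sided bounds]\label{ThBounds}
For every stationary ergodic source and all $s$, $n$ and $D$,
\[
R_n(D)-\Delta_n\le R(D)\le R_n(D).
\]
\end{theorem}
The upper bound is that of \cite{NP}. The lower bound is the feed-forward counterpart of \cite{WZ}, and Section \ref{SecEx} shows that it can hold with equality.

\begin{theorem}[Stationary formula]\label{ThFormula}
For every stationary ergodic source and every delay,
\begin{equation}\label{formula}
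R(D)=\min I(X_0;Y_0^{s-1}|X_{-\infty}^{-1}).
\end{equation}
The minimum is attained. It is taken over conditional laws of $Y_0^{s-1}$ given $X_{-\infty}^0$ such that $\E d(X_0,Y_0)\le D$ and such that $(X_{-\infty}^{-1},Y_0^{s-2})$ and $(X_{-\infty}^{0},Y_1^{s-1})$ have the same law.
\end{theorem}
For $s=1$ the last condition is automatic. If the source is also Markov, (\ref{formula}) reduces to the feed-forward case of \cite{SP}.

In the computational statements, the transition probabilities, the distortion measure and $D>0$ are rational inputs of total length $L$ bits, and $0<\epsilon<1/2$.

\begin{theorem}[Algorithm for calculating $R(D)$]\label{ThAlg}
The following hold for every delay, with polynomials of absolute degree.
\begin{itemize}
\item[(a)] For an irreducible Markov source, $R(D)$ can be computed within $\epsilon$ in deterministic time polynomial in $L$ and $(s|\cY|/\epsilon)^M$.
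\item[(b)] For a hidden Markov source with an irreducible state chain on $\mathcal S$, the same holds with $(s|\cY||\mathcal S|/\epsilon)^{M+|\mathcal S|}$.
\item[(c)] For any stationary ergodic source, let $R^{[k]}(D)$ be the function of the $k$th order Markov source with the same $(k+1)$-letter marginal. For $0<\eta\le1/(2|\cY|)$,
\[
\sup_{D\ge0}|R(D)-R^{[k]}(D)|\le2|\cY|\eta+s\sqrt{\delta_k/2}\,\log(1/\eta).
\]
\end{itemize}
\end{theorem}
Taking $\eta=\sqrt{\delta_k}$ for large $k$ gives an error $O(\sqrt{\delta_k}\log(1/\delta_k))$. If $\delta_k$ decays exponentially, then $k=O(\log(1/\epsilon))$ suffices. Part (a), applied to the chain of $k$-letter words, then computes $R(D)$ from the marginal in time polynomial in $1/\epsilon$.

The \emph{randomized exponential time hypothesis} states that, for some $c>0$, no randomized algorithm with bounded error decides $n$-variable 3-SAT in time $O(e^{cn})$. By sparsification \cite{IPZ}, it is equivalent to the same statement for formulas with at most three literals per clause and at most three occurrences per variable; see \cite[Sec.~2]{KMPS}.

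\begin{theorem}[Near optimality]\label{ThHard}
Fix $s\ge2$ and $|\cY|\ge2$, and consider computing $R(D)$ within $\epsilon$ for a given irreducible Markov source.
\begin{itemize}
\item[(a)] With $\epsilon$ written in binary, the problem is \#P-hard under polynomial-time Turing reductions.
\item[(b)] Assume the randomized exponential time hypothesis. There are absolute constants $C,M_0$ such that, if $M\ge M_0$, every randomized algorithm with bounded error and running time $O((L/\epsilon)^\kappa)$ has
\[
\kappa\ge M\exp\big(-C\sqrt{\log M}\,\log\log M\big)=M^{1-o(1)}.
\]
\end{itemize}
\end{theorem}

\section{Proof of the Two-Sided Bounds (Theorem \ref{ThBounds})}\label{SecBounds}
We first record a variational identity, used for $s=1$ in \cite{NP}. A \emph{causal kernel} is a product $q(y^n\|x^{n-s})=\prod_iq(y_i|y^{i-1},x^{i-s})$. These kernels form a convex set. Every joint law factors as
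$p(y^n\|x^{n-s})\prod_ip(x_i|x^{i-1},y^{i+s-1})$, and replacing the first factor by another causal kernel again gives a joint law. Nonnegativity of divergence therefore gives
\begin{equation}\label{var}
I_s(Y^n\to X^n)=\min_q\E\log\frac{r(Y^n|X^n)}{q(Y^n\|X^{n-s})}.
\end{equation}
In particular $I_s$ is convex in $r$. With compactness, this shows that $R_n$ is convex, nonincreasing and continuous on $[0,\infty)$. Hence
\[
G_n(D):=\frac1nH(X^n)-R_n(D)=\frac1n\max\sum_{i=1}^nH(X_i|X^{i-1},Y^{i+s-1})
\]
is concave, nondecreasing and continuous.

\begin{IEEEproof}[Proof of the lower bound]
In a code of length $N$, the letters $Y^{i+s-1}$ are determined by the message and $X^{i-1}$. Thus
\[
NR\ge I(f(X^N);X^N)\ge H(X^N)-\sum_{i=1}^NH(X_i|X^{i-1},Y^{i+s-1}).
\]
Divide time into blocks of length $n$, and in each entropy drop the conditioning outside the current block. If complete block $j$ has expected distortion $D_j$ per letter, stationarity bounds the sum by $n\sum_jG_n(D_j)+n\log|\cX|$. Using concavity and letting $N\to\infty$, we obtain $R\ge\bar H-G_n(D)=R_n(D)-\Delta_n$.
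\end{IEEEproof}

For completeness we also prove achievability for every $s$. Random gaps between blocks replace the ergodic modes of \cite{Gal,NP}.

\begin{IEEEproof}[Proof of the upper bound]
Let $r$ attain $R_n(D)$, let $q$ attain (\ref{var}), and fix $\gamma\in(0,1)$. Independently of the source, run a stationary chain on $\{0,\dots,n\}$. It moves from $j$ to $j+1$ for $1\le j<n$. From $0$ or $n$ it moves to $0$ with probability $\gamma$, and otherwise to $1$. This chain is mixing, so its product with the source is ergodic. It spends at most a fraction $\gamma$ of the time at $0$.

Call each complete run $1,\dots,n$ within $[N]$ a block. Apply $r$ independently to the blocks and output a fixed letter elsewhere. Denote this channel by $r_N$, and define $q_N$ from $q$ in the same way. Let $\mathcal A(x^N)$ be the set of $y^N$ with
\[
r_N(y^N|x^N)\le e^{N(R_n(D)+\gamma)}q_N(y^N\|x^{N-s}),\qquad \sum_id(x_i,y_i)\le N(D+2\gamma).
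\]
Given the source and the pattern of blocks, the block information densities $\log(r/q)$ are bounded and independent, and so are the block distortions. Apply Chebyshev's inequality to them and the ergodic theorem to their conditional means. It follows that $\Pr\{Y^N\in\mathcal A(X^N)\}\to1$. Fix patterns for which this still holds.

Draw $\lceil e^{N(R_n(D)+2\gamma)}\rceil$ independent code trees from $q_N$. Along $x^N$, the output of each tree has law $q_N(\cdot\|x^{N-s})$. If $r_N(\mathcal A(x^N)|x^N)\ge1/2$, the probability that all trees miss $\mathcal A(x^N)$ is at most $\exp(-e^{N\gamma}/2)$. Some codebook therefore has expected distortion at most $D+2\gamma+o(1)$. Let $\gamma$ tend to zero slowly with $N$.
\end{IEEEproof}

\section{Proof of the Stationary Formula (Theorem \ref{ThFormula})}\label{SecFormula}
For a law $\nu$ of $(X_{-\infty}^0,Y_0^{s-1})$, put $h(\nu)=H_\nu(X_0|X_{-\infty}^{-1},Y_0^{s-1})$. The objective in (\ref{formula}) is $\bar H-h(\nu)$, and Theorem \ref{ThBounds} gives $G_n(D)\to\bar H-R(D)$.

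Suppose first that $\nu$ is feasible. Draw $(X_{-\infty}^0,Y_1^{s-1})$ from $\nu$. For $i=1,2,\dots$, draw $(X_i,Y_{i+s-1})$ given $(X_{-\infty}^{i-1},Y_i^{i+s-2})$ from the corresponding conditional law of $\nu$, independently of the earlier reconstruction letters. By the equality of laws and induction, every $(X_{-\infty}^i,Y_i^{i+s-1})$ has law $\nu$. The conditional independence gives
\[
H(X_i|X_{-\infty}^{i-1},Y_1^{i+s-1})=h(\nu).
\]
Dropping conditioning shows that $G_n(D)\ge h(\nu)$. Hence $R(D)\le\bar H-h(\nu)$.

Conversely, apply an optimal test channel of length $n$ to $X_1^n$, and pad its output with a fixed letter. Let $\nu_n$ be the average over $i\in[n]$ of the laws of $(X_{-\infty}^i,Y_i^{i+s-1})$. Its source marginal is correct and its distortion is at most $D$. The two laws that should agree differ by at most $1/n$ in total variation. The sequence space is compact, so a subsequence converges weakly to a feasible $\nu$. For fixed $k$, dropping conditioning and using concavity of conditional entropy give
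\[
G_n(D)\le H_{\nu_n}(X_0|X_{-k}^{-1},Y_0^{s-1})+\frac kn\log|\cX|.
\]
Let $n\to\infty$ along the subsequence, and then let $k\to\infty$. The result is $\bar H-R(D)\le h(\nu)$, so $\nu$ attains (\ref{formula}).\hfill\IEEEQED

\section{An Algorithm for Rate Distortion with Feed-Forward}\label{SecAlg}
\subsection{Description of the algorithm}
Suppose that $\Pr\{X_i=x|X^{i-1}\}=p(x|\beta_{i-1})$, where the context $\beta_i$ lies in a finite set and is a function of $(\beta_{i-1},X_i)$. We write $\beta x$ for the context that follows $\beta$ and $x$. For a Markov source, the context is the last letter, and a separate context $\beta_0$ supplies the stationary law.

For $\lambda\ge0$, put $A(x,y)=e^{-\lambda d(x,y)}$. For a transition matrix $Q$ from $\cY^{s-1}$ to $\cY$, define a linear map on $\mathbb R_+^M$ by
\[
(\T_{x,Q}v)(y_2^s)=\sum_{y_1}v(y_1^{s-1})\,Q(y_s|y_1^{s-1})\,A(x,y_1).
\]
When $s=1$, $v$ is a scalar. For $0<\eta\le1/(2|\cY|)$, we use the following sets.
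\begin{itemize}
\item $\mathcal Q$ is the set of matrices $Q$ with all entries at least $\eta$.
\item $\mathcal V$ is the set of probability mass functions (PMFs) $v$ on $\cY^{s-1}$ with $v(y_j|y^{j-1})\ge\eta$ for all $j$ and $y^j$.
\item $\mathcal G\subset\mathcal V$ consists of those PMFs whose conditional probabilities $v(y_j|y^{j-1})$ are multiples of $\eta^2$.
\end{itemize}
The uniform PMF on $\cY^{s-1}$ is denoted by $\bar v$.

\begin{algorithm}[h]
\caption{Calculation of $R(D)$ for a Markov source.}\label{alg}
\begin{itemize}
\item[(a)] Choose $\eta$ of the order of a small constant times $\epsilon/(s|\cY|)$, with $1/\eta$ a multiple of $|\cY|$. Set $n=\lceil\eta^{-1}\log(2M|\cX|)\rceil$.
\item[(b)] For each $\lambda=\eta(1+\eta)^j\le|\cY|/D$, $j\ge0$, carry out (c) and (d).
\item[(c)] Set $w_0\equiv1$. For $t\in[n]$, each context $\beta$ and each $g\in\mathcal G$, compute
\begin{equation}\label{step}
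\log w_t(\beta,g)=\max\sum_xp(x|\beta)\log\sum_{g'\in\mathcal G}\theta_{x,g'}\,w_{t-1}(\beta x,g')
\end{equation}
over $Q\in\mathcal Q$ and $\theta\ge0$, subject to $\sum_{g'}\theta_{x,g'}g'\le\T_{x,Q}g$ for every $x$.
\item[(d)] Record $-\frac1n\log w_n(\beta_0,\bar v)-\lambda D$.
\item[(e)] Return the maximum of zero and the recorded values.
\end{itemize}
\end{algorithm}

\subsection{Complexity}\label{SecCost}
A PMF on $\cY^{s-1}$ has $M-1$ free conditional probabilities, so $|\mathcal G|\le\eta^{-2(M-1)}$. The horizon $n$ and the number of values of $\lambda$ are polynomial in $L$, $s$ and $1/\eta$. Each instance of (\ref{step}) maximizes a concave function over an explicit polytope. Section \ref{SecDer} shows that polynomially many bits of precision suffice, which gives the time bound of Theorem \ref{ThAlg}(a).

\section{Derivation of Algorithm \ref{alg} (Theorem \ref{ThAlg})}\label{SecDer}
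Let $F_n(\lambda)=\min_r[I_s(Y^n\to X^n)+\lambda\sum_i\E d(X_i,Y_i)]$. Insert (\ref{var}) and minimize over $r$ first. This gives
\begin{equation}\label{F}
F_n(\lambda)=\min_q\E[-\log Z_q(X^n)],\qquad Z_q(x^n)=\sum_{y^n}q(y^n\|x^{n-s})\prod_iA(x_i,y_i).
\end{equation}
By convexity and continuity of $R_n$,
\begin{equation}\label{dual}
R_n(D)=\sup_{\lambda\ge0}\,[F_n(\lambda)/n-\lambda D].
\end{equation}

A \emph{policy} chooses matrices $Q_i$ as functions of $x^{i-1}$, and produces vectors $v_i=\T_{x_i,Q_i}v_{i-1}$. Let $F_n^\eta(\lambda)$ be the minimum of $\E[-\log\|v_n\|_1]$ over policies with $v_0=\bar v$ and all $Q_i\in\mathcal Q$. The first lemma replaces causal kernels by policies.

\begin{lemma}\label{LemPolicy}
For every source, $0\le F_n^\eta(\lambda)-F_n(\lambda)\le2|\cY|\eta n+\log M$. Moreover, if $v\in\mathcal V$ and $Q\in\mathcal Q$, then $\T_{x,Q}v=\rho v'$ with $v'\in\mathcal V$ and $\eta\le\rho\le1$. In particular, its entries lie in $[\eta^s,1]$.
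\end{lemma}
\begin{IEEEproof}
Extend a causal kernel $q$ by $s-1$ dummy letters, and put
\[
u_i(y_i^{i+s-1})=\sum_{y^{i-1}}q(y^{i+s-1}\|x^{i-1})\prod_{j<i}A(x_j,y_j).
\]
Let $v_{i-1}$ be the sum of $u_i$ over its last letter, and let $Q_i=u_i/v_{i-1}$, chosen arbitrarily on zero rows. Then $Q_i$ depends only on $x^{i-1}$, the recursion $v_i=\T_{x_i,Q_i}v_{i-1}$ holds, and $\|v_n\|_1=Z_q(x^n)$. Conversely, any PMF $v_0$ and any policy define a causal kernel with this property. So $F_n$ is the minimum over unrestricted $v_0$ and $Q_i$.

Now $v_0\le M\bar v$, and each $Q_i$ may be replaced by $(1-|\cY|\eta)Q_i+\eta\in\mathcal Q$. These changes cost at most $\log M-n\log(1-|\cY|\eta)\le\log M+2|\cY|\eta n$.

For the second claim, all successive conditional probabilities of $v(y_1^{s-1})Q(y_s|y_1^{s-1})$ are at least $\eta$. Multiplication by $A(x,y_1)$ changes only the weights of $y_1$. It leaves total mass in $[\eta,1]$, since $\max_yA(x,y)=1$. Summing out $y_1$ mixes elements of the convex set $\mathcal V$.
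\end{IEEEproof}

Dynamic programming gives $F_n^\eta=-\log W_n(\beta_0,\bar v)$, where $W_0(\beta,v)=\|v\|_1$ and
\begin{equation}\label{bellman}
\log W_t(\beta,v)=\max_{Q\in\mathcal Q}\sum_xp(x|\beta)\log W_{t-1}(\beta x,\T_{x,Q}v).
\end{equation}
The second lemma bounds the loss from using the grid.

\begin{lemma}\label{LemGrid}
For $\eta$ as in Algorithm \ref{alg} and $g\in\mathcal G$, we have $e^{-ts\eta}W_t(\beta,g)\le w_t(\beta,g)\le W_t(\beta,g)$.
\end{lemma}
\begin{IEEEproof}
By induction, $W_t(\beta,\cdot)$ is nondecreasing and homogeneous of degree one. It is also superadditive. Indeed, given $(v,Q)$ and $(v',Q')$, averaging their rows with weights $v,v'$ gives $Q''\in\mathcal Q$ such that
\[
\T_{x,Q''}(v+v')=\T_{x,Q}v+\T_{x,Q'}v'\quad\text{for all }x,
\]
and a weighted geometric mean is superadditive. Consequently every feasible point of (\ref{step}) satisfies $\sum_{g'}\theta_{x,g'}W_{t-1}(\beta x,g')\le W_{t-1}(\beta x,\T_{x,Q}g)$. The upper bound follows by induction.

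For the lower bound, take $Q$ optimal in (\ref{bellman}) and write $\T_{x,Q}g=\rho v'$ as in Lemma \ref{LemPolicy}. Round each conditional probability of $v'$ to an adjacent multiple of $\eta^2$, preserving the sums. This yields $g'\in\mathcal G$ with $g'\le(1+\eta)^{s-1}v'$. We can randomize the rounding so that each conditional PMF keeps its mean, independently for different prefixes. Then $v'$ is the mean of $g'$.

We also need to compare the values at $v'$ and $g'$. For a fixed policy and source sequence, the final norm is a nonnegative linear function of the initial vector. Use the policy that is optimal for $v'$. Jensen's inequality gives a PMF $\sigma$, not depending on $g'$, such that
\[
\log W_{t-1}(\beta x,g')\ge\log W_{t-1}(\beta x,v')+\sum_a\sigma(a)\log\frac{g'(a)}{v'(a)}.
\]
Each ratio is a product of $s-1$ factors $1+z$ with $|z|\le\eta$ and $\E z=0$. Since $\log(1+z)\ge z-z^2$, the last sum has mean at least $-s\eta^2$. Choose $\theta_{x,\cdot}$ to be $\rho$ times the law of $g'$. This choice is feasible, and another use of Jensen's inequality gives
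\[
\sum_{g'}\theta_{x,g'}W_{t-1}(\beta x,g')\ge e^{-s\eta}W_{t-1}(\beta x,\T_{x,Q}g).
\]
Induction completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{ThAlg}(a)]
For a Markov source, $\Delta_n\le\frac1n\log|\cX|\le\eta$. The function $f=F_n/n$ is concave and nondecreasing, and $0\le f(\lambda)\le\min\{\lambda,\log|\cY|\}$. Thus $f((1+\eta)\lambda)\le(1+\eta)f(\lambda)$. Restricting (\ref{dual}) to zero and the values in step (b) therefore loses at most $\eta\max\{1,\log|\cY|\}$. By Theorem \ref{ThBounds} and Lemmas \ref{LemPolicy} and \ref{LemGrid}, the total error in exact arithmetic is $O((s+|\cY|)\eta)$.

It remains to control the precision. Replace $A$ by a rational matrix between $A$ and $\min\{1,A+\eta^{s+1}\}$. By Lemma \ref{LemPolicy}, each entry of $\T_{x,Q}g$ changes by a factor of at most $1+\eta$. For fixed $Q$, the problem (\ref{step}) separates over $x$, and every argument of a logarithm can be made at least $\eta\min w_{t-1}$. We may impose this bound without changing the optimum. The objective then has a Lipschitz constant of polynomial bit length. The ellipsoid method \cite{GLS} maximizes such a concave function over a rational polytope, within $\eta$, in polynomial time. We store $w_t$ with relative error $O(\eta)$. Since (\ref{step}) is monotone and homogeneous in $w_{t-1}$, the errors in $\log w_t$ add. They contribute $O(\eta)$ to the output.
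\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{ThAlg}(b)]
Here $n\Delta_n=I(X_1^n;X_{-\infty}^0)\le\log|\mathcal S|$, so take $n=\lceil\eta^{-1}\log(2M|\mathcal S|)\rceil$. Put $\tau=\eta^2/n$. We define an auxiliary source whose contexts are PMFs on $\mathcal S$. Start with the stationary law $\beta_0$. Draw $X_i$ from the prediction given by $\beta_{i-1}$, and let $\beta_i$ be the Bayes update rounded to a grid within total variation $\tau$. There are $O(|\mathcal S|/\tau)^{|\mathcal S|}$ contexts.

Consider the process that follows this rule up to time $i$, then draws a hidden state from $\beta_i$ and runs the true source. The processes for $i-1$ and $i$ differ only in one rounding. Hence the true and auxiliary laws of $X^n$ are within total variation $n\tau$. By Lemma \ref{LemPolicy}, $0\le-\log\|v_n\|_1\le n\log(1/\eta)$. Thus $F_n^\eta/n$ changes by at most $n\tau\log(1/\eta)\le\eta$. Run the algorithm on the auxiliary source and conclude as in part (a).
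\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{ThAlg}(c)]
Let $P$ be the source and $P'$ its Markov approximation, which is also ergodic. Let $\beta_t$ be the last $k$ letters, or the whole history if $t<k$. Define $W_t$ by (\ref{bellman}) for $P'$. Run any policy with values in $\mathcal Q$ on the source $P$, starting from $\bar v$, and put $\phi_t=\log W_{n-t}(\beta_t,v_t)$. By Lemma \ref{LemPolicy}, monotonicity and homogeneity,
\[
\phi_t=\log\|v_{t-1}\|_1+\log W_{n-t}(\beta_t,\mathbf 1)+b_t,\qquad -s\log(1/\eta)\le b_t\le0.
\]
Compare $\E\phi_t$ with its value when $X_t$ alone is redrawn from $P'(\cdot|\beta_{t-1})$. The first term is unchanged. The second has the same mean, because the law of $(\beta_{t-1},X_t)$ is unchanged. The expected divergence between $P(\cdot|X^{t-1})$ and $P'(\cdot|\beta_{t-1})$ is at most $\delta_k$. By Pinsker's inequality, the mean of the third term changes by at most $\gamma=s\sqrt{\delta_k/2}\log(1/\eta)$.

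After redrawing, (\ref{bellman}) says that the conditional mean of $\phi_t$ is at most $\phi_{t-1}$, with equality for the policy optimal under $P'$. Summing over $t$ shows that the values of $F_n^\eta$ for $P$ and $P'$ differ by at most $n\gamma$, for every $\lambda$. Apply Lemma \ref{LemPolicy} and (\ref{dual}), and let $n\to\infty$.
\end{IEEEproof}

\section{Near Optimality of the Algorithm (Theorem \ref{ThHard})}\label{SecHard}
We first introduce a control problem whose value can be read from $R(D)$. We then encode hard problems in it. In this section and the appendices, $O_M(\cdot)$ and $c_M>0$ involve constants that depend only on $s$ and $|\cY|$. All polynomial degrees are absolute.

\subsection{Test systems}
A \emph{test} is a finite family $(\pi_\xi,A_\xi)$. Here $\pi$ is a rational PMF, each $A_\xi(y_1^s)=\prod_ja_{\xi,j}(y_j)$ has positive rational factors, and $\sum_\xi A_\xi\le1$. Its \emph{penalty} at a PMF $\mu$ on $\cY^s$ is
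\begin{equation}\label{pen}
\sum_\xi\pi_\xi\log\frac{\pi_\xi}{\E_\mu A_\xi}\ \ge\ \frac12\Big(\sum_\xi|\pi_\xi-\E_\mu A_\xi|\Big)^2 .
\end{equation}
The inequality is Pinsker's, with the missing mass placed on an extra outcome.

A \emph{test system} consists of a finite Markov chain $\Sigma_1,\dots,\Sigma_T$, not necessarily homogeneous, and a list of tests for each pair $(t,\Sigma_t)$. A \emph{strategy} generates $Y_{1-s},\dots,Y_T$ in order, drawing $Y_t$ on the basis of $\Sigma^t$ and the earlier $Y$'s. At time $t$ it pays the listed penalties at the conditional law of $Y_{t-s+1}^t$ given $\Sigma^t$. The \emph{value} of the system is the least expected total payment.

\begin{lemma}\label{LemTest}
Fix $s$ and $\cY$. The value of a test system of description length $L$ can be found within $\epsilon$ in time $\mathrm{poly}(L,\log(1/\epsilon))$, given evaluations of $R(D)$ for irreducible Markov sources with accuracy $\epsilon/\mathrm{poly}(L,\log(1/\epsilon))$.
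\end{lemma}
The proof is in Appendix \ref{AppTest}.

\begin{IEEEproof}[Proof of Theorem \ref{ThHard}(a)]
Our tests see each letter through a fixed map onto $\{0,1\}$, so we may take $\cY=\{0,1\}$. Given positive integers $a_1,\dots,a_m,b$, it is \#P-hard to count the subsets of the $a_i$ with sum $b$. For independent fair bits $\sigma_i$, put $\psi(b)=\E(\sum_ia_i\sigma_i-b)_+$. Then
\[
\Pr\Big\{\sum_ia_i\sigma_i=b\Big\}=\psi(b-1)-2\psi(b)+\psi(b+1).
\]
So it suffices to compute $\psi(b)$, a multiple of $2^{-m}$, for integers $b\ge0$. Let $\Lambda=2(b+\sum_ia_i)$, $\alpha_i=a_i/\Lambda$ and $\beta=b/\Lambda$.

Number the times $0,\dots,m+1$, and let the chain reveal $\sigma_t$ at time $t\in[m]$. Put $p_t=\E[Y_t|\Sigma^t]$ and $o_t=\E[Y_{t-1}Y_t|\Sigma^t]$. Consider the test with two outcomes
\[
\pi_\pm=\tfrac12(1\pm\theta\rho),\qquad A_\pm=\tfrac12(1\pm\theta y_t)(1\mp\theta y_{t-1}).
\]
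The conditional mean of $A_\pm$ is $\frac12(1\pm\theta(p_t-p_{t-1})-\theta^2o_t)$.

At time $t\in[m]$, use $\theta=1/2$ and $\rho=\alpha_t\sigma_t$. By (\ref{pen}), the penalty is at least $e_t^2/8$, where $e_t=p_t-p_{t-1}-\alpha_t\sigma_t$. It vanishes if $e_t=o_t=0$. At times $0$ and $m+1$, use the same test without its last factor, with $\rho=0$ and $\rho=1-\beta$ respectively. The corresponding errors are $e_0=p_0$ and $e_{m+1}=p_{m+1}-1+\beta$.

Finally, add at time $m+1$ the full test with $\rho=0$ and a small $\theta$. Uniformly over strategies, its penalty is
\[
\theta^2\big[o_{m+1}+\tfrac12(p_{m+1}-p_m)^2\big]+O(\theta^4).
\]
The bracket is at least $g(p_m,p_{m+1})$, where $g(p,p')=(p+p'-1)_++\frac12(p'-p)^2$, with equality for the coupling of least overlap.

Since $\sum_i\alpha_i\le1/2$, some strategy has all $e_t=0$, has $o_t=0$ for $t\in[m]$, and ends with that coupling. For any other strategy, note that $g$ is $2$-Lipschitz in each argument and that $e^2/8-2\theta^2|e|\ge-8\theta^4$. With $\bar p=\sum_i\alpha_i\sigma_i$, the value is therefore
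\[
\theta^2\Big[\frac{\psi(b)}\Lambda+\frac12\E(1-\beta-\bar p)^2\Big]+O(m\theta^4).
\]
The second expectation is computable in polynomial time. Choose $\theta$ to be a small constant times $2^{-m}/(m\Lambda)$. Polynomially many digits of the value then determine $\psi(b)$, and Lemma \ref{LemTest} completes the reduction.
\end{IEEEproof}

\subsection{Linear systems}
A \emph{linear system} has a fixed set of real variables and a finite Markov chain $\Sigma_1,\dots,\Sigma_T$. In round $t$, a player who knows $\Sigma^t$ rewrites a prescribed subset of the variables; in round $1$ this is all of them. A list of linear inequalities with integer coefficients, determined by $(t,\Sigma_t)$, is then checked. An equation counts as two inequalities.

Let $\cE\ge0$ be the largest violation of any inequality during the run. The system has \emph{size} at most $B$ if the integer $B$ bounds its description length and, in every inequality, the sum of the absolute values of the coefficients and the constant term. The system is \emph{solvable} if some player using only values in $[0,1]$ always has $\cE=0$.

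The next lemma shows that the delayed letters can hold $\Omega(M)$ variables.

\begin{lemma}\label{LemLinear}
Let $M\ge2^{20}$. A linear system of size $B$ with at most $2^{-17}M$ variables can be converted into a test system in time $O_M(\mathrm{poly}(B))$. The value is zero if the linear system is solvable. It is always at least $c_MB^{-7}(\inf\E\cE)^2$, where the infimum is over players.
\end{lemma}

The last lemma encodes satisfiability with that many variables.

\begin{lemma}\label{LemSat}
Let $M$ be sufficiently large, and put $\alpha=M^{-1}\exp(C_0\sqrt{\log M}\log\log M)$ for a suitable absolute $C_0$. Consider $n$-variable 3-SAT formulas with at most three occurrences per variable. A randomized algorithm maps each such formula to a linear system with at most $2^{-17}M$ variables. Its running time and the size of the system are $O_M(e^{\alpha n})$, and the following hold.
\begin{itemize}
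\item If the formula is unsatisfiable, the system is solvable.
\item If it is satisfiable and $n$ is large, then with probability at least $c_M$, every player has $\E\cE\ge c_Me^{-\alpha n}$.
\end{itemize}
\end{lemma}
These lemmas are proved in Appendices \ref{AppLinear} and \ref{AppSat}.

\begin{IEEEproof}[Proof of Theorem \ref{ThHard}(b)]
Lemmas \ref{LemLinear} and \ref{LemSat} produce a test system of length $O_M(e^{O(\alpha n)})$. Its value is zero for an unsatisfiable formula. For a satisfiable formula, it is at least $c_Me^{-9\alpha n}$ with probability at least $c_M$. By Lemma \ref{LemTest}, an algorithm with exponent $\kappa$ distinguishes these cases in time $O_M(e^{O((\kappa+1)\alpha n)})$. Here we make its error probability negligible by taking medians, and we repeat the reduction $O_M(1)$ times. The hypothesis forces $(\kappa+1)\alpha$ to exceed a positive absolute constant, which proves the theorem.
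\end{IEEEproof}

\section{An Example}\label{SecEx}
Take the symmetric binary Markov source with flip probability $p\in(0,1/2)$ and Hamming distortion, and let $H_b$ denote binary entropy. Gray \cite{Gray} showed that there is $D_c>0$ such that, for $D\le D_c$ and every $n$, the $n$th order function without feed-forward equals $\frac1nH(X^n)-H_b(D)$. For a test channel of distortion at most $D\le1/2$, Fano's inequality gives
\[
H(X^n)-nH_b(D)\le I_s(Y^n\to X^n)\le I(X^n;Y^n).
\]
Hence, for $D\le D_c$, every delay and every $n$,
\[
R_n(D)-R(D)=\Delta_n=\frac{\log2-H_b(p)}n.
\]
The lower bound in Theorem \ref{ThBounds} is therefore sharp. For $p=0.2$, bringing $R_n(D)$ within $10^{-3}$ nats of $R(D)$ requires $n\ge193$, so the block test channel has at least $4^{193}$ entries. With $s=2$, Algorithm \ref{alg} uses a one-dimensional grid, at every distortion level.

\section{Conclusions}
For each fixed delay and reconstruction alphabet, the feed-forward rate distortion function of a Markov source can be computed in time polynomial in $1/\epsilon$. The method extends to every stationary ergodic source, with an explicit error. For Markov sources the best exponent lies between $M^{1-o(1)}$ and $O(M)$. The lower bound is conditional and treats the source as part of the input. We have not removed the remaining factor $M^{o(1)}$. Our results also do not decide whether a fixed Markov source admits a polynomial-time approximation when there is no feed-forward.

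\appendices
\section{Proof of Lemma \ref{LemTest}}\label{AppTest}
Pad all lists to a common length $J$ with the trivial test $A\equiv1$. We build a source from independent frames of length $\ell=T+s$.

To generate a frame, draw $\Sigma^T$ and an independent uniform pair $(\tau,j)\in[T]\times[J]$. Draw $\xi$ from the PMF of test $j$ at $(\tau,\Sigma_\tau)$. The letter at position $t$ is $(t,\Sigma_t)$ for $t\le\tau$, and $(t,\tau,\Sigma_\tau,j,\xi)$ for $t>\tau$. At position $\tau+i$, $i\in[s]$, the distortion is $-\log a_{\xi,i}(y)$. Elsewhere it is zero. We normalize the distortion below.

This source is Markov, because from $(t,\Sigma_t)$ a test begins with probability $1/(T-t+1)$. After letters of probability zero are deleted, it is irreducible. A uniform initial position makes it stationary.

Let $F^*$ be the quantity (\ref{F}) for a single frame, with $\lambda=1$. The reconstruction letters up to position $\tau+s$ see only source letters that precede the test. Call the reconstruction at position $t+s$ by the name $Y_t$. A causal kernel, restricted to histories in which no test has begun, is then exactly a strategy, and
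\[
Z_q=\E\big[A_\xi(Y_{\tau-s+1}^\tau)\,\big|\,\Sigma^\tau\big]
\]
for each fixed $(\tau,j,\xi)$. Thus $TJF^*$ is the value of the system plus the sum of the expected entropies of all the PMFs $\pi$. That sum is easy to compute.

For the stationary source we have $F_n(1)/n\to F^*/\ell$. To see this, write
\[
F_n(1)=\min_r\Big[H(X^n)-\sum_iH(X_i|X^{i-1},Y^{i+s-1})+\sum_i\E d(X_i,Y_i)\Big],
\]
and condition on the initial position, which is a function of $X_1$. Dropping the conditioning outside the current frame shows that each complete frame contributes at least $F^*$. Applying an optimal one-frame channel independently to the complete frames gives equality. The initial position and the two incomplete frames contribute an amount bounded in $n$.

Now subtract $\min_yd(x,y)$, which shifts the limit by a computable constant. Divide the distortion by an integer $\lambda=\mathrm{poly}(L)$ so that it lies in $[0,1]$, and round it to rationals. A rounding error of $\gamma$ changes $F_n(\lambda)/n$ by at most $\lambda\gamma$. Since the convergence in Theorem \ref{ThBounds} is uniform in $D$,
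\[
\lim_nF_n(\lambda)/n=\min_{0\le D\le1}[R(D)+\lambda D].
\]
We find this minimum by ternary search. By convexity, each step raises the minimum over the retained interval by at most twice the evaluation error. Since $R$ is nonincreasing, the value at the right endpoint exceeds that minimum by at most $\lambda$ times the length of the interval. Hence $O(\log(L/\epsilon))$ evaluations of the stated accuracy suffice, all at positive $D$.\hfill\IEEEQED

\section{Proof of Lemma \ref{LemLinear}}\label{AppLinear}
\emph{Blocks.} Divide the reconstruction into blocks of $s-1$ letters. Each block encodes four signs $U,V,\hat U,\hat V\in\{\pm1\}$ and an index $I\in[K]$, written as a string of digits.
\begin{itemize}
\item If $|\cY|\ge16$, the first letter carries the four signs and a digit with $\lfloor|\cY|/16\rfloor$ values.
\item If $|\cY|<16$, each of the first four letters carries one sign.
\end{itemize}
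These data are read through fixed surjections, and every remaining letter is a digit. In both cases $K\ge2^{-16}M\ge2^{-17}M+3$. The chain $\Sigma$ changes only at the start of a block. Conditionally on its history, define the \emph{registers}
\[
c(i)=K\,\E[UV\,1\{I=i\}],\qquad i\in[K].
\]
By causality, later values of the chain do not change the conditional law of an earlier block.

\emph{Prescribing a marginal.} Take any collection of signs and digits within $s$ consecutive letters, and a rational target law for them. Pass each one independently through the channel that keeps it with probability $1/2$ and otherwise replaces it by a uniform value. Let $A_\xi$ be the probability of output $\xi$, and let $\pi$ be the image of the target law. This is a test, and its penalty vanishes when the target is met. The channel matrix is invertible. By (\ref{pen}), the penalty is therefore at least $c_M$ times the squared $\ell_1$ distance from the target.

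\emph{Instructions.} Each block executes an instruction, which consists of a set $\mathcal F$ of registers that may change and an equation
\begin{equation}\label{instr}
\sum_i\alpha_ic(i)=\rho,\qquad\alpha_i\in\{0,\pm1\},\quad|\rho|\le\sum_i|\alpha_i|.
\end{equation}
Let $K_0$ be the number of zero coefficients, and let a superscript $-$ refer to the previous block. We prescribe the following laws by separate tests, omitting 1) and 2) in the first block.
\begin{enumerate}
\item Each digit is uniform and equals the same digit of the previous block.
\item The window from $U^-$ to $U$ contains a copy of every digit. Let $\tilde I$ be the index formed from these copies. Then $\tilde I$ and $U^-$ are independent and uniform. If $\tilde I\notin\mathcal F$ then $U=U^-$, and otherwise $U$ is a fresh fair sign. The same is prescribed for $V$.
\item $I$ and $U$ are independent and uniform. If $\alpha_I\ne0$ then $\hat U=\alpha_IU$, and otherwise $\hat U=1$. The same is prescribed for $(I,V,\hat V)$, with $|\alpha_I|$ in place of $\alpha_I$.
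\item $\E\hat U=\E\hat V=K_0/K$ and $\E\hat U\hat V=(K_0+\rho)/K$. These moments define a PMF, because $|\rho|\le K-K_0$.
\end{enumerate}

Suppose that register values in $[-1,1]$, chosen from the history of the chain, obey all instructions. Draw $I$ uniformly once. In the first block, and whenever $I\in\mathcal F$, draw $U,V$ as fresh fair signs with correlation $c(I)$. Otherwise copy them. Define $\hat U,\hat V$ by 3). Every prescribed law is met, so the payment is zero.

Conversely, take any strategy. Let $\nu_j$ be the sum of the $\ell_1$ distances from the targets in block $j$, and let $\nu=\sum_j\nu_j$. By 1) and 2), each register outside $\mathcal F$ changes by $O_M(\nu_j)$ in block $j$. By 3), $|c(i)|\le K\Pr\{I=i\}\le1+O_M(\nu_j)$, and
\[
K\,\E\hat U\hat V=K_0+\sum_i\alpha_ic(i)+O_M(\nu_j).
\]
With 4), this shows that (\ref{instr}) holds within $O_M(\nu_j)$.

\emph{Simulating the linear system.} Store each variable $z_i$ as $c(i)=z_i/B$. Reserve two further registers as accumulators and one as a slack. A round begins with an instruction that frees the rewritten variables and has the equation $0=0$.

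To check $\sum_in_iz_i\ge n_0$, set one accumulator to zero. Then use $B$ instructions, alternating between the two accumulators, to add the terms $\pm c(i)$ one at a time, padding with zeros. Let $a$ be the resulting accumulator. Free the slack register $c'$ and require $a-c'=1+n_0/B$. Pad the lists of inequalities so that the schedule is deterministic. There are $O(B^3)$ instructions.

If the system is solvable, all registers can be kept in $[-1,1]$, and the value is zero. For an arbitrary strategy, define a player by taking $z_i$ to be $B$ times the value of register $i$ when it was last freed. Each addition has error $O_M(\nu)$, and $c'\ge-1-O_M(\nu)$. So this player has $\cE=O_M(B^2\nu)$ on every path. By the Cauchy--Schwarz inequality, the expected payment is at least $c_MB^{-3}(\E\nu)^2\ge c_MB^{-7}(\E\cE)^2$.\hfill\IEEEQED

\section{Proof of Lemma \ref{LemSat}}\label{AppSat}
We turn the formula into a sum over a finite field, give a game that checks whether the sum is zero, and write the game as a linear system. Notation is local to this appendix.

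Put $K=2^{-17}M$. Choose powers of two $k=2^h\in(K/20,K/10]$ and $J\in[\sqrt{\log M},2\sqrt{\log M})$. Let $q$ be a prime between $\frac12(K/10)^{1/(J+1)}$ and $(K/10)^{1/(J+1)}$, and let $\tau=1+\log_2J$. Since $q^J\ge Me^{-O(\sqrt{\log M})}$,
\begin{equation}\label{phi}
\phi:=\Big(\frac{1+\tau(h+1)}q\Big)^J\le M^{-1}e^{O(\sqrt{\log M}\log\log M)}.
\end{equation}

\subsection{The sum}
Place the variables and clauses at independent uniform nodes of the hypercube $\{0,1\}^h$, whose nodes we number $1,\dots,k$. For each occurrence of a variable in a clause, join their nodes by the path that corrects coordinates from left to right. There are at most $3n$ paths. By symmetry, each visits a given node with probability at most $(h+1)/k$. Each is independent of all but four of the others. By Chebyshev's inequality, with probability tending to one as $n\to\infty$, every node lies on at most
\[
b=\lceil4n(h+1)/k\rceil
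\]
paths. If this fails, output a trivial solvable system.

Let $N=2^b$. A label $a\in[N]$ at node $v$ encodes an assignment to the variables routed through $v$, with unused bits ignored. For each edge $uv$, let $C_{uv}(a,a')$ be $1$ if the two labels agree on their common variables, and $0$ otherwise. Let $\rho_v(a)=0$ if $a$ violates a clause placed at $v$. Otherwise draw $\rho_v(a)$ uniformly and independently from $\F_q$. For $z_v\in\F_q^N$, and with $e_a$ denoting unit vectors, put
\[
\Phi(z_1,\dots,z_k)=\prod_{uv}z_u^{\top}C_{uv}z_v,\qquad
S=\sum_{a_1,\dots,a_k}\Phi(e_{a_1},\dots,e_{a_k})\prod_v\rho_v(a_v).
\]
The nodes that carry any one variable form a connected set. Hence $S=0$ if the formula is unsatisfiable. If it is satisfiable, $S$ is a nonzero multilinear form in the $k$ random vectors $\rho_v$. Then $S\ne0$ with probability at least $(1-1/q)^k$. From now on the $\rho_v$ are fixed.

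\subsection{The game}
The game has one stage for each node. Stage $v$ produces $J$ points $z_v^1,\dots,z_v^J\in\F_q^N$. During this stage, the \emph{value} of a pair $(\gamma,z)$, with $\gamma:[J]^{v-1}\to\F_q$ and $z\in\F_q^N$, is
\[
\sum_{\omega\in[J]^{v-1}}\gamma(\omega)\sum_{a_{v+1},\dots,a_k}
\Phi(z_1^{\omega_1},\dots,z_{v-1}^{\omega_{v-1}},z,e_{a_{v+1}},\dots,e_{a_k})\prod_{u>v}\rho_u(a_u).
\]
This is a polynomial of degree at most $h+1$ in $(\gamma,z)$. The value of a list of pairs is the sum of their values.

The game maintains $J$ lists and a vector $c\in\F_q^J$ of \emph{claims} about their values. At the start of stage $v$, list $j$ is $((\rho_v(a)\gamma_v^j,e_a))_{a\in[N]}$. Initially $\gamma_1^j=1$ and $c=0$, so each claim says that $S=0$. There are two kinds of steps.
\begin{itemize}
\item \emph{Mixing.} Draw a uniform matrix $\Gamma\in\F_q^{J\times J}$. The new list $j$ is the concatenation of all old lists, with the weights $\gamma$ in old list $i$ multiplied by $\Gamma_{ji}$. Replace $c$ by $\Gamma c$.
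\item \emph{Halving list $j$.} Split the list into halves $\mathcal L_0,\mathcal L_1$, and put $\mathcal L_r=(1-r)\mathcal L_0+r\mathcal L_1$ entry by entry. The value $g(r)$ of $\mathcal L_r$ has degree at most $h+1$, and the old list has value $g(0)+g(1)$. A prover names a polynomial $\tilde g$ of degree at most $h+1$ with $\tilde g(0)+\tilde g(1)=c_j$. Then a uniform $r\in\F_q$ is drawn. The list becomes $\mathcal L_r$, and $c_j$ becomes $\tilde g(r)$.
\end{itemize}
An \emph{epoch} is one mixing step followed by $\tau$ halvings of each list in turn. It multiplies the lengths by $J2^{-\tau}=1/2$. After $b$ epochs, list $j$ is a single pair $(\gamma,z)$. End the stage by setting $z_v^j=z$ and $\gamma_{v+1}^j(\omega,j')=\gamma(\omega)1\{j'=j\}$. The lists that start the next stage then have the same values. After stage $k$, the true values are
\begin{equation}\label{final}
c_j^*=\sum_{\omega\in[J]^k}\gamma_{k+1}^j(\omega)\prod_{uv}(z_u^{\omega_u})^{\top}C_{uv}z_v^{\omega_v}.
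\end{equation}
The lists depend on the coins but not on the prover. The points $z_v^j$ depend only on the coins of stage $v$.

If $S=0$, the prover who always names $g$ ends with $c=c^*$. Now suppose that the claim vector is wrong at the start of an epoch. After mixing, its error vector is uniform on $\F_q^J$. Given the past, a halving turns a wrong claim into a correct one with probability at most $(h+1)/q$, since $\tilde g\ne g$. Given $\Gamma$, the probability that all claims end the epoch correct is thus at most
\[
\prod_{j=1}^J\Big(1\{\text{claim $j$ is correct after mixing}\}+\frac{\tau(h+1)}q\Big).
\]
This product has mean $\phi$. Therefore, if $S\ne0$, every prover satisfies
\begin{equation}\label{sound}
\Pr\{c=c^*\text{ at the end}\}\le1-(1-\phi)^{kb}.
\end{equation}

\subsection{The linear system}
Encode the coins of stage $v$ as an integer $w_v\in\{0,\dots,\Omega-1\}$, where $\Omega=q^{b(J^2+J\tau)}$. The Markov chain stores the time, the weights $\gamma_v^1,\dots,\gamma_v^J$, and the coins drawn so far in the current stage. The weights take only $O_M(1)$ values. The variables are
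\[
\mu\in\mathbb R^{\F_q^J},\qquad \mu^r\in\mathbb R^{\F_q^J}\ (r\in\F_q),\qquad \zeta,\zeta'\in\mathbb R^{\F_q^{J+1}},\qquad f_v,f_v'\in\mathbb R\ (v\in[k]).
\]
There are at most $4q^{J+1}+2k\le K$ of them. We write $\delta_c$ for a point mass, and $\chi_*$ for the linear map that pushes a vector forward under $\chi$.

\emph{Playing the game.} The vector $\mu$ represents the law of the claim vector. Initially require $\mu=\delta_0$. To halve list $j$, first rewrite all the $\mu^r$ and require $(\mu,(\mu^r)_r)\in\mathcal P_j$. Here $\mathcal P_j$ is the convex hull of the points $(\delta_c,(\delta_{c(r)})_r)$, over all $c$ and all legal $\tilde g$, and $c(r)$ is $c$ with coordinate $j$ replaced by $\tilde g(r)$. This polytope depends only on $M$ and $j$, and we fix an integer description of it. In the next round, draw $r$, rewrite $\mu$, and require $\mu=\mu^r$. For a mixing step, first rewrite $\mu^0$ and require $\mu^0=\mu$. Then draw $\Gamma$, rewrite $\mu$, and require $\mu=\Gamma_*\mu^0$.

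\emph{Recording the coins.} At the end of stage $v$, rewrite $f_v,f_v'$ and require $\Omega f_v=w_v$ and $\Omega^2f_v'=w_v^2$. These variables are never rewritten again. If the two equations hold, the affine expression
\[
\ell_v(w)=\Omega^2f_v'-2w\Omega f_v+w^2
\]
equals $(w_v-w)^2$. For any player, $|\ell_v(w_v)|\le(1+2\Omega)\cE$.

\emph{Checking the last claim.} Evaluate (\ref{final}) by a program whose state consists of $J$ partial sums and one running product. It has $O_M(1)$ instructions. Each instruction is a map $\chi_{w_u,w_v}$ on $\F_q^{J+1}$, determined by the final state of the chain and the coins of two fixed stages $u,v$. Rewrite $\zeta$ and require it to be the point mass at the initial state of the program. For each instruction, rewrite $\zeta'$ and require, in every coordinate,
\[
|\zeta'-(\chi_{w,w'})_*\zeta|\le\ell_u(w)+\ell_v(w')\qquad\text{for all }w,w'\in\{0,\dots,\Omega-1\}.
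\]
Then exchange the roles of $\zeta$ and $\zeta'$. At the end, require $\mu$ to equal the marginal of the last vector on the $J$ sums.

If $S=0$, the system is solvable. Follow the truthful prover and the true computation, using point masses. In the last displayed inequality, the left side is at most $1$, and it vanishes when $(w,w')=(w_u,w_v)$. For every other pair the right side is at least $1$.

Suppose that $S\ne0$, and take any player. Use the inequalities with $(w,w')=(w_u,w_v)$. Since pushing forward does not increase $\ell_1$ distance, the final $\mu$ satisfies
\begin{equation}\label{end}
\mu(c^*)\ge1-O_M(\Omega\cE).
\end{equation}

Let $\psi_t(c)\in[0,1]$ be the best probability with which a prover can end at $c^*$, given the coins of the first $t$ steps and the current claim $c$. Let $\mu_t$ be the value of $\mu$ after those steps. For a halving step, write $\psi_{t+1}^r$ for the next function when the coin is $r$. The inequality
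\[
\frac1q\sum_r\langle\mu^r,\psi_{t+1}^r\rangle\le\langle\mu,\psi_t\rangle
\]
holds at each point that generates $\mathcal P_j$, and hence on all of $\mathcal P_j$. Hoffman's theorem \cite{Hoffman} says that the distance to a nonempty polyhedron is at most a constant, depending on its description, times the largest violation of its inequalities. It follows that
\[
\E\langle\mu_{t+1},\psi_{t+1}\rangle\le\E\langle\mu_t,\psi_t\rangle+O_M(\E\cE).
\]
The same bound holds for a mixing step, where the prover has no choice. There are $O_M(n)$ steps, and the last $\psi_t$ is the indicator of $c^*$. Summing, and using (\ref{sound}) and (\ref{end}), we obtain
\[
\E\cE\ge c_M\frac{(1-\phi)^{kb}}{n\Omega}.
\]

Since $N\le\Omega$, the size and construction time of the system are $O_M(\mathrm{poly}(n\Omega))$. Finally, $kb=O(n\log M)+O_M(1)$ and $\log\Omega\le nM^{-1}(\log M)^{O(1)}+O_M(1)$. Together with (\ref{phi}), these estimates prove the lemma.\hfill\IEEEQED

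\end{document}
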